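\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bn}{\bm{n}}
\newcommand{\hk}{\hat{\bm{k}}}

\begin{document}
\title{Wave-function-independent relations for the hadronic production of
$D_0(2550)$, $D_1^*(2600)$, $D_2(2740)$, $D_1^*(2760)$ and $D_3^*(2750)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pion transitions from the four $2D$ charmed mesons to the $2S$ and $1D$ charmed
mesons are solved analytically in the $^3P_0$ model. For arbitrary radial wave
functions and finite quark masses, the suitably normalized amplitude between any
two orbital multiplets is shown to be linear, in each partial wave, in
$K_B+aK_A$. Here $K=\sg\cdot\bm L+1$ and $a=m_q/(m_q+m_c)$. The sixteen channels
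$2D\to1D\,\pi$ therefore depend on five amplitudes, where heavy quark symmetry
leaves nine and spin-orbital factorization leaves seven. It is proved that five
cannot be lowered. Bounds on the production of $D_2(2740)$, $D^*_1(2760)$ and
$D_3^*(2750)$ follow which involve no wave function. For oscillator wave
functions, the widths into all five resonances are obtained in closed form as
functions of the size parameters, the masses and the mixing angles.
\end{abstract}
\pacs{13.25.Ft; 12.39.-x \\
Keywords: Hadronic decay, $^3P_0$ model, $2D$ $D$ resonances, Mixing}
\maketitle

\section{INTRODUCTION}

Five charmed mesons between $2.5$ and $2.8$ GeV are candidates for the $2S$ and
$1D$ levels. They were found in inclusive production by BaBar~\cite{babar} and
LHCb~\cite{lhcb1} and in $B$ decays~\cite{lhcb2,lhcb3}, and are now listed as
$D_0(2550)$, $D_1^*(2600)$, $D_2(2740)$, $D_1^*(2760)$ and
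$D_3^*(2750)$~\cite{pdg}. Their spins and parities have been measured. The
$2S$--$1D$ mixing of the two vector states and the spin composition of
$D_2(2740)$ remain unsettled.

Zhao, Tian and Zhang~\cite{ztz} proposed to identify these resonances as
daughters of the radially excited $2D$ states. (The last three are called
$D(2750)$, $D_1^*(2760)$ and $D_3^*(2760)$ there.) They computed the production
widths in the $^3P_0$ model for one set of oscillator parameters and for unmixed
daughters. The dependence on the parameters and on the mixing was left open. The
other results closest to the present work are the following.

In the $^3P_0$ model, the $2D$ decays were also computed in
Refs.~\cite{song,gm}, each with its own wave functions.

In a chiral quark model, they were computed in Ref.~\cite{nlz}, and recently with
coupled-channel effects in Ref.~\cite{nwz}. The predictions vary widely. For
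$D(2^3D_3)\to D_3^*(2750)\pi$, Ref.~\cite{nwz} finds about $22$ MeV and
Ref.~\cite{ztz} finds $2.7$ MeV.

In the heavy quark limit, the transitions between two doublets in a given partial
wave share one reduced amplitude~\cite{iw,ehq}. This amplitude has been extracted
from the $^3P_0$ model for low-lying states~\cite{cyz}. Different pairs of
doublets are unrelated, and $2D\to1D\,\pi$ has nine reduced amplitudes.

In any model which creates a spin-triplet pair and leaves the initial spins
untouched, the spin and spatial parts factorize~\cite{bct,burns}. The formalism
of Burns~\cite{burns} gives, to our knowledge, the strongest wave-function-independent
constraints so far. For $2D\to1D\,\pi$ it contains seven spatial matrix elements,
which are treated as free.

In this paper we show that these matrix elements are not free in the $^3P_0$
model. Between multiplets with orbital angular momenta $l_A$ and $l_B$ there are
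$\min(l_A,l_B)$ further linear relations, and no others. They are absent for
$S$-wave daughters, but they govern the production of the $1D$ states. We turn
them into bounds on widths. We also give the widths into all five resonances in
closed form, with the mixing included.

Section II reduces the $^3P_0$ amplitude to an operator on the light antiquark.
The relations and the closed formulas are derived in Sec.~III. They are applied
to the five resonances in Sec.~IV. Section V contains conclusions and
discussions.

\section{The $^3P_0$ model for pion emission}

In the $^3P_0$ model~\cite{micu,orsay,abs}, the decay $A\to B+\pi$ starts with a
light pair of momenta $\pm\bp$. The created antiquark, of mass $m_q$, joins the
charm quark. If $\bk$ is the pion momentum in the rest frame of $A$, the relative
momenta inside $A$ and $B$ are
\begin{equation}
\bp_A=\bp+\bk,\quad \bp_B=\bp+a\bk,\quad a=\frac{m_q}{m_q+m_c}.
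\label{kin}
\end{equation}
The charm spin is a spectator. Projection of the light meson on spin zero leaves
the operator $\sg\cdot\bp$ acting on the light spin:
\begin{equation}
T(\bk)=\int d^3p\;\psi_B^\dagger(\bp_B)\,\sg\cdot\bp\;F\;\psi_A(\bp_A).
\label{T}
\end{equation}
Here $F=\psi_\pi(|\bp+\bk/2|)$. Until Sec.~\ref{sho}, $F$ may be any real
function of $p^2$, $\bp\cdot\bk$ and $k^2$, so a form factor for the pair
creation is allowed. The width for a charged pion is
\begin{equation}
\Gamma=\Omega\,\overline{|T|^2},\qquad
\Omega=16\pi^2\gamma^2\,\frac{kE_BE_\pi}{M_A},
\label{width}
\end{equation}
where the bar averages over initial spins and sums over final spins. The width
for a neutral pion is half as large. Our $\gamma$ is that of Refs.~\cite{abs,gm}.
The one in Ref.~\cite{ztz} is $\sqrt{96\pi}$ times larger.

Each $\psi$ is a real radial function $R(p)$ times a spinor harmonic with orbital
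angular momentum $l$ and light angular momentum $j$. We regard spinor harmonics
as functions of a unit vector $\bn$, and label them by
\begin{equation}
K=\sg\cdot\bm L+1=\begin{cases} l+1,& j=l+\frac12,\\ -l,& j=l-\frac12.\end{cases}
\end{equation}
The operator $\sg\cdot\bn$ anticommutes with $K$. It preserves $j$ and changes
$l$ into $\tilde l=2j-l$~\cite{rose}.

Put $w=\hk\cdot\bn$. For any radial functions $f$ and $g$, parity and the
Wigner-Eckart theorem give
\begin{align}
&\int d^3p\,[gY_{l'm'}]^*(\bp_B)\,F\,[fY_{lm}](\bp_A)\nonumber\\
&\qquad=\sum_L(2L+1)\,s_L\,\langle l'm'|P_L(w)|lm\rangle .
\label{scalar}
\end{align}
The numbers $s_L$ depend on $k$, $(f,l)$ and $(g,l')$. They are set to zero
unless $|l-l'|\le L\le l+l'$ with $l+l'+L$ even. In the same way we define the
partial-wave amplitudes $\A_L(K_A,K_B)$ by
\begin{equation}
T=\sum_L(2L+1)\,\A_L\,\langle K_B|\sg\cdot\bn\,P_L(w)|K_A\rangle .
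\label{pw}
\end{equation}
The sum runs over $|j_A-j_B|\le L\le j_A+j_B$ with $l_A+l_B+L$ odd. The reduced
matrix elements in Eqs.~(\ref{scalar}) and (\ref{pw}) are nonzero in these
ranges, so $s_L$ and $\A_L$ are uniquely defined.

\section{Hadronic decays of the radially excited $2D$ $D$ resonances}

\subsection{Linear law for the partial-wave amplitudes}

Let the two doublets of $A$ share an arbitrary radial function $R_A$, let those
of $B$ share $R_B$, and fix $k>0$. These are also the conditions for the
relations of Ref.~\cite{burns}.

By Eq.~(\ref{kin}), $\bp=(\bp_B-a\bp_A)/(1-a)$. Hence
\begin{equation}
T=\frac{T^B-aT^A}{1-a},
\label{split}
\end{equation}
where $T^B$ and $T^A$ are given by Eq.~(\ref{T}) with $\sg\cdot\bp_B$ and
$\sg\cdot\bp_A$ in place of $\sg\cdot\bp$.

In $T^B$, let $\sg\cdot\bp_B$ act on $\psi_B$. It produces a state of definite
orbital angular momentum $\tilde l_B$ with radial function $pR_B$. (The same map
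is the helicity transformation of nuclear pseudospin~\cite{bbd}.) What remains is
the spin-independent overlap (\ref{scalar}) between $(R_A,l_A)$ and
$(pR_B,\tilde l_B)$, whose coefficients do not depend on $j_A$. The partial
waves of $T^B$ are therefore numbers $u_L(K_B)$. Likewise, those of $T^A$ are
numbers $v_L(K_A)$.

The difference of the two operators is
\begin{equation}
T^A-T^B=(1-a)\,k\,\langle K_B|\sg\cdot\hk\,S(w)|K_A\rangle,
\label{diff}
\end{equation}
where $S=\sum_L(2L+1)s_LP_L$ is the overlap (\ref{scalar}) between $(R_A,l_A)$
and $(R_B,l_B)$. The Legendre recurrences give
\begin{align*}
S&=\sum_L(s_{L-1}-s_{L+1})P_L',\\
wS&=\sum_L\,[Ls_{L-1}+(L+1)s_{L+1}]P_L .
\end{align*}
Since $\{K,\sg\cdot\bn\}=0$ and $\bm L=-i\bn\times\nabla$, we also have
\begin{align*}
\{K,\sg\cdot\bn P_L\}&=-(\sg\cdot\bn)\,\sg\cdot(\bm LP_L)\\
&=\sg\cdot(\hk-w\bn)\,P_L' .
\end{align*}
Write $\hk S=(\hk-w\bn)S+\bn\,wS$ in Eq.~(\ref{diff}) and use these three
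identities. The anticommutator becomes a factor $K_A+K_B$, and
\begin{equation}
v_L(K_A)-u_L(K_B)=(1-a)\,[\,g_L-b_L(K_A+K_B)\,],
\label{vu}
\end{equation}
with
\begin{equation}
g_L=k\,\frac{Ls_{L-1}+(L+1)s_{L+1}}{2L+1},\quad
b_L=k\,\frac{s_{L+1}-s_{L-1}}{2L+1}.
\label{bL}
\end{equation}

Let $l_<=\min(l_A,l_B)$. In each of the $l_<$ waves
$L=|l_A-l_B|+1,\,|l_A-l_B|+3,\dots,l_A+l_B-1$, all four pairs $(K_A,K_B)$ are
allowed. By Eq.~(\ref{vu}), $u_L(K_B)-(1-a)b_LK_B$ equals a function of $K_A$
alone, so it is a constant $u_L^0$. Equation (\ref{split}) reads
$\A_L=u_L-a(v_L-u_L)/(1-a)$. With $\alpha_L=u_L^0-ag_L$, we obtain our main
result:
\begin{equation}
\boxed{\;\A_L(K_A,K_B)=\alpha_L+b_L\,(K_B+aK_A).\;}
\label{law}
\end{equation}
No expansion in $1/m_c$ or in $k$ has been made.

The only other waves are $L=l_A+l_B+1$ and, if $l_A\ne l_B$, $L=|l_A-l_B|-1$.
Each of them occurs for one pair $(K_A,K_B)$. The number of independent
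amplitudes is thus at most
\begin{equation}
N=2l_<+2-\delta_{l_Al_B}.
\label{count}
\end{equation}
Heavy quark symmetry leaves $N+2l_<$. Spin-orbital factorization, which allows
any $T=\sg\cdot\bm I$ with a spin-independent vector $\bm I$, leaves $N+l_<$.

\subsection{Completeness of the relations}
\label{complete}

We now show that every set of real amplitudes allowed by Eq.~(\ref{law}) is
realized, up to a common positive factor, by some $R_A$ and $R_B$. We keep $F$
fixed, continuous and positive, as it is for a Gaussian pion.

Take $\bk$ along $z$ and put $\rho=p_x^2+p_y^2$. Each nonzero orbital matrix
element of $\bm I$ is the integral of $R_AR_BF/(p_A^{l_A}p_B^{l_B})$ times a
polynomial in $p_z$ and $\rho$. Up to nonzero constants, the terms of lowest
order in $\rho$ are
\begin{align*}
\langle m|I_z|m\rangle&:\ \rho^m\,p_z\,p_{Az}^{\,l_A-m}p_{Bz}^{\,l_B-m},
&&0\le m\le l_<,\\
\langle m|I_+|m-1\rangle&:\ \rho^m\,p_{Az}^{\,l_A-m+1}p_{Bz}^{\,l_B-m},
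&&1\le m\le l_<.
\end{align*}
If $l_A\neq l_B$, one more element, which connects $m=l_<$ with $m=l_<+1$, starts
at $\rho^{l_<+1}$. Two terms of the same order have the ratio $p_z/(p_z+k)$,
which is not constant. These $N$ polynomials are therefore linearly independent,
and they are so on every open set.

The moduli $(p_A,p_B)$ determine $(p_z,\rho)$ and fill the strip
$|p_A-p_B|\le(1-a)k\le p_A+p_B$. Choose $N$ interior points $(r_i,r_i')$ one
after another, so that the $N$ vectors of values of the polynomials are linearly
independent. Take each point so far beyond the previous ones that no $(r_i,r_j')$
with $i\ne j$ lies in the strip.

Let $R_B$ be a sum of narrow positive bumps at the $r_i'$. Let $R_A$ be a
combination of narrow bumps at the $r_i$ with arbitrary real coefficients. The
cross terms vanish, and the $N$ matrix elements are an invertible linear function
of the $N$ coefficients. Since $T$ determines $\bm I$, the amplitudes fill an
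$N$-dimensional space, which must be the space allowed by Eq.~(\ref{law}). Any
further constraint on ratios of amplitudes thus needs an assumption about the
wave functions.

\subsection{Decay channels and mixing}

As in Refs.~\cite{gm,ztz}, the $2^-$ states with $j=\frac52$ and $j=\frac32$ are
\begin{align*}
|nD_2\rangle&=\sqrt{3/5}\,|n^1D_2\rangle+\sqrt{2/5}\,|n^3D_2\rangle,\\
|nD_2'\rangle&=-\sqrt{2/5}\,|n^1D_2\rangle+\sqrt{3/5}\,|n^3D_2\rangle .
\end{align*}
The states $n^3D_1$ and $n^3D_3$ have $j=\frac32$ and $\frac52$. The mixed
daughters are written as
\begin{align}
|D_2(2740)\rangle&=\cos\theta\,|1D_2\rangle+\sin\theta\,|1D_2'\rangle,\nonumber\\
|D_1^*(2600)\rangle&=\cos\phi\,|2^3S_1\rangle+\sin\phi\,|1^3D_1\rangle,\label{mix}\\
|D_1^*(2760)\rangle&=-\sin\phi\,|2^3S_1\rangle+\cos\phi\,|1^3D_1\rangle .\nonumber
\end{align}
The angular parts have Condon-Shortley phases, and the radial functions are
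positive at small momentum.

Define $\mathsf a_L=-\sqrt\Omega\,\A_L$. For a parent and a daughter with real
components $e_i$ and $e'_f$ in the unmixed states, Eqs.~(\ref{width}) and
(\ref{pw}) give
\begin{equation}
\Gamma=\sum_L\Big(\sum_{i,f}e_ie'_f\,c_L^{if}\,\mathsf a_L^{if}\Big)^2 .
\label{master}
\end{equation}
The coefficient is
\begin{equation*}
c_L=\sqrt{\frac{2L+1}{2J_A+1}}\;\langle J_B\|\sg\cdot\bn\,C_L\|J_A\rangle,
\end{equation*}
with $C_L=\sqrt{4\pi/(2L+1)}\,Y_L(\bn)$. Standard recoupling gives
\begin{align*}
c_L^2={}&(2L+1)(2j_A+1)(2j_B+1)(2J_B+1)\\
&\times\begin{pmatrix}j_B&L&j_A\\-\frac12&0&\frac12\end{pmatrix}^{\!2}
\begin{Bmatrix}j_B&J_B&\frac12\\J_A&j_A&L\end{Bmatrix}^2 .
\end{align*}
The values and the relative signs are listed in Table~\ref{tc}. As a check, the
amplitude $2^1D_2\to1^1D_2\,\pi$ vanishes identically by Eq.~(\ref{law}) and this
table, as the spin-singlet selection rule requires.

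\begin{table}[t]
\caption{Coefficients $c_L$. An entry $\pm r$ stands for $\pm\sqrt r$, and blanks
are zero. An overall sign for given $J_A$, $J_B$ and $L$ is dropped.}
\label{tc}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Parent&$L$&$2^1S_0$&$2^3S_1$&$1^3D_1$&$1D_2'$&$1D_2$&$1^3D_3$\\ \hline
$2^3D_1$&1&$\frac23$&$\frac13$&$\frac16$&$-\frac1{30}$&$\frac95$&\\
&3&&&&$-\frac95$&$\frac8{15}$&$\frac23$\\
$2D_2'$&1&&$1$&$-\frac1{50}$&$\frac9{50}$&$\frac3{25}$&$-\frac{42}{25}$\\
&3&&&$-\frac{27}{25}$&$\frac{18}{25}$&$\frac{12}{25}$&$-\frac{18}{25}$\\
$2D_2$&1&&&$\frac{27}{25}$&$\frac3{25}$&$\frac2{25}$&$\frac1{175}$\\
&3&&$-1$&$\frac8{25}$&$\frac{12}{25}$&$\frac8{25}$&$\frac{16}{75}$\\
&5&&&&&&$\frac{50}{21}$\\
$2^3D_3$&1&&&&$-\frac65$&$\frac1{245}$&$\frac4{49}$\\
&3&$\frac37$&$\frac47$&$\frac27$&$-\frac{18}{35}$&$\frac{16}{105}$&$\frac8{21}$\\
&5&&&&&$\frac{250}{147}$&$\frac{100}{147}$
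\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Relations among the widths}
\label{bounds}

For $2D\to1D\,\pi$, $K$ is $3$ or $-2$. Denote by $X_L$, $Y_L$, $U_L$ and $W_L$
the amplitudes $\mathsf a_L$ for $j_A\to j_B$ equal to $\frac32\to\frac52$,
$\frac52\to\frac32$, $\frac52\to\frac52$ and $\frac32\to\frac32$. Eliminating
$\alpha_L$ and $b_L$ from Eq.~(\ref{law}) gives, for $L=1$ and $3$,
\begin{equation}
U_L=\frac{X_L-aY_L}{1-a},\qquad W_L=\frac{Y_L-aX_L}{1-a}.
\label{UW}
\end{equation}
All sixteen channels are thus fixed by $X_1$, $X_3$, $Y_1$, $Y_3$ and $U_5$, for
any mixing angles. Spin-orbital factorization implies only $U_L+W_L=X_L+Y_L$.

In the rest of this subsection the states are unmixed, the pion is omitted from
the notation, and the widths are taken at a common $k$ and $\Omega$. By
Table~\ref{tc}, four widths determine four moduli:
\begin{align}
X_1^2&=\tfrac59\,\Gamma(2^3D_1\!\to\!1D_2)-\tfrac49\,\Gamma(2^3D_1\!\to\!1^3D_3),\nonumber\\
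X_3^2&=\tfrac32\,\Gamma(2^3D_1\!\to\!1^3D_3),\nonumber\\
Y_1^2&=\tfrac{25}{27}\,\Gamma(2D_2\!\to\!1^3D_1)-\tfrac{28}{27}\,\Gamma(2^3D_3\!\to\!1^3D_1),\nonumber\\
Y_3^2&=\tfrac72\,\Gamma(2^3D_3\!\to\!1^3D_1).
\label{four}
\end{align}
Up to the signs of $X_1Y_1$ and $X_3Y_3$, they fix the $P$- and $F$-wave parts of
the other twelve widths. For example,
\begin{equation}
\Gamma(2^3D_1\to1^3D_1)=\frac{(|Y_1|\pm a|X_1|)^2}{6(1-a)^2}.
\label{d1}
\end{equation}

To obtain bounds, let $\|V\|^2=\frac{42}{25}V_1^2+\frac{18}{25}V_3^2$. Comparison
of the coefficients in Table~\ref{tc} shows that
\begin{gather*}
\|X\|^2=\Gamma(2D_2'\to1^3D_3),\\
\|Y\|^2\le\tfrac94\,\Gamma(2D_2\to1^3D_1),\\
\tfrac1{21}\|U\|^2\le\Gamma(2D_2\to1D_2)\le\tfrac49\|U\|^2,\\
\Gamma(2^3D_3\to1^3D_3)\ge\tfrac{50}{1029}\|U\|^2 .
\end{gather*}
The triangle inequality applied to Eq.~(\ref{UW}) gives $Z_-\le\|U\|\le Z_+$,
where
\begin{equation*}
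Z_\pm=\frac{\sqrt{\Gamma(2D_2'\!\to\!1^3D_3)}\pm\frac32a\sqrt{\Gamma(2D_2\!\to\!1^3D_1)}}{1-a},
\end{equation*}
and $Z_-$ is replaced by zero if it is negative. Therefore
\begin{gather}
\tfrac1{21}Z_-^2\le\Gamma(2D_2\to1D_2)\le\tfrac49Z_+^2,\label{b1}\\
\Gamma(2^3D_3\to1^3D_3)\ge\tfrac{50}{1029}Z_-^2 .\label{b2}
\end{gather}
The three constants are optimal. They are reached for $Y_L=U_5=0$ with $X$ in a
single wave, and such amplitudes exist by Sec.~\ref{complete}. Neither heavy
quark symmetry nor factorization gives a bound of this kind, because both leave
$U_L$ independent of $X_L$ and $Y_L$.

In the static limit $a=0$, Eq.~(\ref{UW}) becomes $U_L=X_L$ and $W_L=Y_L$. The
$P$-wave widths, summed over the daughter doublet, then obey
\begin{equation}
\frac{\Gamma_P(\frac32\to\frac52)}{\Gamma_P(\frac52\to\frac52)}=21,\qquad
\frac{\Gamma_P(\frac52\to\frac32)}{\Gamma_P(\frac32\to\frac32)}=6
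\label{static}
\end{equation}
for all wave functions.

\subsection{Closed formulas for oscillator wave functions}
\label{sho}

General finite sums for oscillator amplitudes are known~\cite{rsb}, as are tables
for a common size parameter~\cite{bcps}. Equation (\ref{law}) leads to much
shorter expressions for unequal parameters.

Put $\lambda_i=\beta_i^{-2}$ for $i=A,B,\pi$, and define
\begin{gather*}
\Lambda=\lambda_A+\lambda_B+\lambda_\pi,\quad h=2/\Lambda,\quad \eta=\lambda_A/\Lambda,\\
\xi=(\lambda_A+a\lambda_B+\lambda_\pi/2)/\Lambda,\\
\xi_A=1-\xi,\quad \xi_B=a-\xi,\quad t=\xi_A\xi_Bk^2,\\
\Phi=\lambda_A\xi_A^2+\lambda_B\xi_B^2+\lambda_\pi(\tfrac12-\xi)^2,\\
\N=(\pi h)^{3/2}e^{-\Phi k^2/2}/4\pi .
\end{gather*}
We first take the unnormalized functions $f=p^le^{-\lambda_Ap^2/2}$,
$g=p^{l'}e^{-\lambda_Bp^2/2}$ and $F=e^{-\lambda_\pi(\bp+\bk/2)^2/2}$.

After the shift $\bp=\bm q-\xi\bk$, the integral (\ref{scalar}) is $4\pi\N$ times
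a Gaussian average of two solid harmonics, with arguments $\bm q+\xi_B\bk$ and
$\bm q+\xi_A\bk$. This average is $e^{h\nabla^2/4}$ applied at $\bm q=0$. Both
factors are harmonic, so each Laplacian puts one derivative on each of them. The
term in $h^r$ is therefore proportional to $\xi_A^{l-r}\xi_B^{l'-r}$, and its
coefficient can be read off from the case $\xi_A=\xi_B$.

In that case the product is a sum of terms $p^{2n}H_L(\bp)$, where $H_L$ is a
harmonic polynomial of degree $L$ and $2n=l+l'-L$. Repeated use of
$\nabla^2(p^{2n}H_L)=2n(2n+2L+1)p^{2n-2}H_L$ gives
\begin{equation}
s_L^{ll'}=\N k^L\xi_A^{l-n}\xi_B^{l'-n}\,h^nn!\,L_n^{L+1/2}(-t/h).
\label{lag}
\end{equation}

For two $D$ waves with $j_A=j_B=\frac52$ we have $u_L=s_L^{23}$ and
$v_L=s_L^{32}$. Equations (\ref{split}), (\ref{bL}) and (\ref{lag}), with
$\xi_B-a\xi_A=-(1-a)\xi$, then give
\begin{align}
\A_1(3,3)&=-k\N\,\xi\,(\tfrac{35}4h^2+7ht+t^2),\nonumber\\
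\A_3(3,3)&=-k\N\,\xi\,t\,(\tfrac92h+t),\nonumber\\
\A_5(3,3)&=-k\N\,\xi\,t^2,\label{DD}\\
b_1&=-k\N\,h\,(5h+2t)/4,\nonumber\\
b_3&=-k\N\,ht/2 .\nonumber
\end{align}
By Eq.~(\ref{law}), the amplitudes for $\frac32\to\frac52$, $\frac52\to\frac32$
and $\frac32\to\frac32$ follow by subtracting $5ab_L$, $5b_L$ and $5(1+a)b_L$.

For an $S$-wave daughter, Eqs.~(\ref{split}) and (\ref{vu}) give
$\A_1=s_1^{21}-aks_2^{20}$ and $\A_3=(s_3^{21}-as_3^{30})/(1-a)$, that is,
\begin{align}
\A_1(-2,1)&=-k\N\,\xi_A(\xi\xi_Ak^2-\tfrac52h),\nonumber\\
\A_3(3,1)&=-k\N\,\xi\xi_A^2k^2 .
\label{DS}
\end{align}

The radial nodes are the factors $\frac72-\lambda_Ap^2$ for $2D$ and
$\frac32-\lambda_Bp^2$ for $2S$. They are generated by applying
\begin{equation}
\mathcal D_A=\frac72+2\lambda_A\frac{\partial}{\partial\lambda_A},\qquad
\mathcal D_B=\frac32+2\lambda_B\frac{\partial}{\partial\lambda_B}
\label{ops}
\end{equation}
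to Eqs.~(\ref{DD}) and (\ref{DS}). The derivatives needed are
$\partial\xi/\partial\lambda_i=\xi_i/\Lambda$,
$\partial h/\partial\lambda_i=-h/\Lambda$ and
$\partial\Phi/\partial\lambda_i=\xi_i^2$. Finally one multiplies by
$N_AN_BN_\pi$, where $N_\pi^2=(\lambda_\pi/\pi)^{3/2}$ and
$N^2=2\,n_r!\,\lambda^{l+3/2}/\Gamma(n_r+l+\frac32)$ for a state with $n_r$
nodes.

Equations (\ref{master}) and (\ref{DD})--(\ref{ops}) give every width considered
here. They can be used channel by channel, with a different mass and $\beta$ for
each state.

\subsection{Parameters and numerical values}

We take $\gamma=0.4$, the quark masses, the $2D$ masses and the $\beta$ values
from Refs.~\cite{gm,ztz}. Thus $a=220/1848$ and $\beta_\pi=400$ MeV. The daughter
masses are those of Ref.~\cite{pdg}, and $m_\pi=139.57$ MeV. All numbers below
are direct substitutions into the closed formulas.

The amplitudes are listed in Table~\ref{ta} and the widths in Table~\ref{tw}. As
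an example, consider $2D_2'\to D_3^*(2750)\pi$. In GeV units, $k=0.430$,
$h=0.1072$, $\xi=0.5476$, $\eta=0.3417$ and $t=-0.0358$. After $\mathcal D_A$ is
applied, $\A_1(3,3)=-0.0491\,k\N$ and $b_1=-0.0094\,k\N$. The remaining factor is
$\sqrt\Omega\,N_AN_BN_\pi k\N=111.2$ MeV$^{1/2}$GeV$^{-4}$, so $X_1=4.84$
MeV$^{1/2}$.

\begin{table*}[t]
\caption{Amplitudes $\mathsf a_L$ in MeV$^{1/2}$, with $L$ as a subscript. The
mass and $\beta$ of each state (in MeV) are given in brackets.}
\label{ta}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Daughter&Component&$2^3D_1$ [3231, 410]&$2D_2'$ [3248, 396]&$2D_2$ [3212, 396]&$2^3D_3$ [3226, 385]\\ \hline
$D_0(2550)$ [2549]&$2^1S_0$ [450]&$-2.07_1$&&&$3.67_3$\\
$D_1^*(2600)$ [2627]&$2^3S_1$ [434]&$-2.80_1$&$-2.69_1$&$2.79_3$&$3.00_3$\\
&$1^3D_1$ [456]&$-0.42_1$&$0.02_1,\,-0.32_3$&$0.51_1,\,-0.56_3$&$-0.65_3$\\
$D_1^*(2760)$ [2781]&$2^3S_1$ [434]&$-3.51_1$&$-3.64_1$&$1.17_3$&$1.33_3$\\
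&$1^3D_1$ [456]&$-0.05_1$&$0.26_1,\,-0.20_3$&$0.73_1,\,-0.26_3$&$-0.32_3$\\
$D_2(2740)$ [2747]&$1D_2'$ [428]&$-0.47_1,\,-0.13_3$&$-0.11_1,\,-0.20_3$&$0.51_1,\,-0.33_3$&$0.75_1,\,-0.40_3$\\
&$1D_2$ [428]&$4.76_1,\,-1.62_3$&$4.51_1,\,-1.83_3$&$5.06_1,\,-1.61_3$&$4.79_1,\,-1.77_3,\,0.19_5$\\
$D_3^*(2750)$ [2763]&$1^3D_3$ [407]&$-1.60_3$&$4.84_1,\,-1.84_3$&$5.42_1,\,-1.60_3,\,0.15_5$&$5.20_1,\,-1.79_3,\,0.18_5$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}[t]
\caption{Widths for charged-pion emission in MeV. A triple $(p,q,r)$ stands for
$p\cos^2\chi+q\sin^2\chi+r\sin\chi\cos\chi$, with $\chi=\phi$ for the vector
states and $\chi=\theta$ for $D_2(2740)$. The sum over pion charges is $3/2$
times larger.}
\label{tw}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Channel&$2^3D_1$&$2D_2'$&$2D_2$&$2^3D_3$\\ \hline
$D_0(2550)\pi$&$2.9$&forbidden&forbidden&$5.8$\\
$D_1^*(2600)\pi$&$(2.6,\,0.03,\,0.55)$&$(7.2,\,0.11,\,0.01)$&$(7.8,\,0.38,\,1.8)$&$(5.1,\,0.12,\,-1.6)$\\
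$D_1^*(2760)\pi$&$(0.00,\,4.1,\,-0.08)$&$(0.05,\,13,\,-0.27)$&$(0.60,\,1.4,\,-0.35)$&$(0.03,\,1.0,\,0.34)$\\
$D_2(2740)\pi$&$(42,\,0.04,\,0.70)$&$(4.0,\,0.03,\,0.29)$&$(2.9,\,0.08,\,0.92)$&$(0.63,\,0.75,\,-0.89)$\\
$D_3^*(2750)\pi$&$1.7$&$42$&$0.76$&$3.4$
\end{tabular}
\end{ruledtabular}
\end{table*}

The formulas can be checked against published values. With the masses of
Ref.~\cite{ztz}, they give $7.4$, $2.5$, $12.5$ and $8.6$ MeV for
$2^3D_1\to D^+\pi^-$, $D_0(2550)^+\pi^-$, $1^1D_2\,\pi^0$ and $1^3D_2\,\pi^0$.
The published values are $7.4$, $2.5$, $12.4$ and $8.6$ MeV. With the masses of
Ref.~\cite{gm}, they give $56$ MeV for $2D_2'\to1^3D_3\,\pi$ summed over charges,
against the published $56.1$ MeV.

Table~\ref{ta} also shows how far Eq.~(\ref{UW}) survives when each state has its
own mass and $\beta$. In the last four rows, the entries of type $X_1$ and $Y_1$
average to $4.70$ and $0.66$. Equation (\ref{UW}) then predicts $U_1=5.25$ and
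$W_1=0.12$. All eight entries of these two types lie within $0.6$ MeV$^{1/2}$ of
the prediction, which is about $12\%$ of the leading amplitude.

\section{Analysis of $D_0(2550)$, $D_1^*(2600)$, $D_2(2740)$, $D_1^*(2760)$ and $D_3^*(2750)$}

\subsection{$D_0(2550)$}

As a $2^1S_0$ state, $D_0(2550)$ is produced from $2^3D_1$ and $2^3D_3$, at the
rates found in Ref.~\cite{ztz} apart from the change of mass.

The ratios proposed there are normalized to $D^*\pi$, and the closed formulas
show that this choice is unstable. By Eqs.~(\ref{DS}) and (\ref{ops}), the
amplitude for $2^3D_3\to D^*\pi$ contains the factor
\begin{equation}
\big(\tfrac72-7\eta-\lambda_A\xi_A^2k^2\big)\xi+2\eta\xi_A .
\end{equation}
With $\beta_{D^*}=516$ MeV, this factor is $0.14$ at $\beta_A=385$ MeV and
vanishes near $\beta_A=363$ MeV. A $6\%$ change of one parameter thus makes the
denominator of all these $2^3D_3$ ratios vanish. We compare excited daughters
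with each other instead.

\subsection{$D_1^*(2600)$}

The production of both vector states is dominated by their $2^3S_1$ components,
unless these are small. For the $2^3D_1$ parent, which reaches them in a pure $P$
wave, we find
\begin{equation}
\frac{\Gamma(D_1^*(2760)\pi)}{\Gamma(D_1^*(2600)\pi)}
=\left(\frac{2.03\tan\phi-0.02}{1.62+0.17\tan\phi}\right)^2 .
\end{equation}
This ratio is independent of $\gamma$ and of the production rate of the parent,
and it essentially measures $|\phi|$. The sign of $\phi$ appears in the decays of
$2D_2$ and $2^3D_3$ to $D_1^*(2600)\pi$, whose interference terms in
Table~\ref{tw} have opposite signs.

\subsection{$D_2(2740)$}

For any $\theta$, the width of $2^3D_1\to D_2(2740)\pi^\pm$ in MeV is
\begin{align}
\Gamma={}&(6.38\cos\theta+0.09\sin\theta)^2\nonumber\\
&+(1.18\cos\theta-0.17\sin\theta)^2 .
\end{align}
The singlet and triplet assignments of Ref.~\cite{ztz} are the points
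$\theta=-39.2^\circ$ and $50.8^\circ$. Their widths differ only by a factor of
about $3/2$. The two heavy-quark assignments, $\theta=0$ and $90^\circ$, differ
by three orders of magnitude. This channel therefore filters out the $j=\frac52$
component, and
\begin{equation}
\frac{\Gamma(2^3D_1\to D_2(2740)\pi)}{\Gamma(2^3D_1\to D_3^*(2750)\pi)}
\simeq25\cos^2\theta .
\end{equation}

For $\theta=\phi=0$, the $2D_2$ parent gives the test (\ref{b1}), which needs no
wave function. With the widths of Table~\ref{tw} as input, it requires
$\Gamma(2D_2\to D_2(2740)\pi^\pm)$ to lie between $2.5$ and $25$ MeV. The
oscillator value is $2.9$ MeV.

\subsection{$D_1^*(2760)$ and $D_3^*(2750)$}

The width of $2^3D_1\to1^3D_1\,\pi$ was found to vanish in Ref.~\cite{ztz}.
Equation (\ref{d1}) shows that this is a cancellation between $Y_1$ and $aX_1$,
and not a selection rule. For a common $\beta$ of any size and $k\to0$,
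Eqs.~(\ref{DD}) and (\ref{ops}) give
\begin{align}
&U_1:X_1:Y_1:W_1\nonumber\\
&\quad=(11+2a):(11-8a):(1+2a):(1-8a).
\end{align}
The node lies at $a=1/8$, and the quark masses used give $a=0.119$.

The conclusion that only $2D_2$ can produce $D_1^*(2760)$ also depends on
$\phi=0$. At $|\phi|=30^\circ$, Table~\ref{tw} gives about $1$ MeV from $2^3D_1$
and more than $3$ MeV from $2D_2'$, against less than $1$ MeV from $2D_2$.

The resonance $D_3^*(2750)$ comes mainly from $2D_2'$. Its weaker production from
$2^3D_3$ reflects the factor $21$ in Eq.~(\ref{static}). With the widths of
Table~\ref{tw} as input, Eq.~(\ref{b2}) requires
$\Gamma(2^3D_3\to D_3^*(2750)\pi^\pm)\ge2.5$ MeV. The oscillator value is $3.4$
MeV.

Our width from $2D_2'$ agrees with Ref.~\cite{gm}, but exceeds the $28$--$29$ MeV
of Ref.~\cite{ztz}. With the inputs stated in Ref.~\cite{ztz} we obtain $40.5$
MeV. We obtain $28.4$ MeV if the $\beta$ of $1^3D_3$ is replaced by that of
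$1^3D_1$, which is probably the origin of the difference.

Mixing of the parent is also covered by Eq.~(\ref{master}). For the state
$\cos\theta_A|2D_2\rangle+\sin\theta_A|2D_2'\rangle$ at $3212$ MeV, the
$D_3^*(2750)\pi^\pm$ width in MeV is
\begin{equation*}
0.76\cos^2\theta_A+40\sin^2\theta_A-6.9\sin\theta_A\cos\theta_A .
\end{equation*}

\section{CONCLUSIONS AND DISCUSSIONS}

In the $^3P_0$ model, the pion amplitudes between two orbital multiplets obey the
linear law (\ref{law}) for all radial wave functions and at finite charm mass.
The law is the complete set of such constraints. It lowers the number of
independent $2D\to1D\,\pi$ amplitudes from seven to five, and it gives the
relations (\ref{UW})--(\ref{static}). The widths into the five resonances have
been obtained in closed form, including the dependence on parameters and mixing
that Ref.~\cite{ztz} left open.

The law is not restricted to these channels. It lowers the number of amplitudes
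for $2D\to1P\,\pi$ and for $2D\to2P\,\pi$ from five to four, and it holds for $K$
and $\eta$ emission and for bottom mesons with the appropriate $a$. It gives no
new relation for the $2S$ daughters, where our results rest on oscillator wave
functions.

The same derivation tests the decay mechanism. For a vertex
$\sg\cdot(\mu\bp_B+\nu\bp_A)F$ with constant $\mu$ and $\nu$, the amplitude is
$\mu u_L+\nu v_L$, which is linear in $\mu K_B-\nu K_A$. Hence
\begin{equation}
\frac{X_1-U_1}{Y_1-U_1}=\frac{X_3-U_3}{Y_3-U_3}=-\frac{\nu}{\mu}
\end{equation}
whenever the denominators are nonzero. This class contains the nonrelativistic
chiral quark vertex of Ref.~\cite{nlz}, and the $^3P_0$ model is the case
$-\nu/\mu=a$. The relativistic corrections of Ref.~\cite{nwz} are sums of such
vertices with different $F$. For them only $U_L+W_L=X_L+Y_L$ is guaranteed.

The relations are exact within the model, and they are not consequences of QCD
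alone. They assume a common radial function in each multiplet and a common
momentum. The departures found above, about $12\%$ of the leading amplitude,
refer to one parameter set, and they are relatively larger for the small
amplitudes. The $2D$ masses have not been measured, and coupled channels may
lower them considerably~\cite{nwz}. Once they are known,
Eqs.~(\ref{DD})--(\ref{ops}) give the corresponding widths by substitution.

\end{document}
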